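\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,latexsym}
\def\Re{\text{\rm Re}\,}
\def\Id{\text{\rm Id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\baselineskip=15pt

\title[Upper Bound in the Multidimensional Suita Conjecture]
{On the Upper Bound \\ in the Multidimensional Suita Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_\Omega=(K_\Omega\lambda(I_\Omega))^{1/n}$ be the invariant formed
from the Bergman kernel and the volume of the Kobayashi indicatrix of a
convex domain $\Omega$ in $\mathbb C^n$. B\l ocki and Zwonek proved that
$F_\Omega\leq 4$, and the largest value they found was $1.010182\dots$
We improve both numbers: the supremum of $F_\Omega$ over convex domains
of all dimensions lies between $10/e^2=1.3533\dots$ and
$64/27=2.3703\dots$ At centers of symmetry it lies between $4/3$ and
$1.4869\dots$ For bounded $\mathbb C$-convex domains with $C^2$ boundary
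we lower the known bound from 16 to 4. The upper bounds come from a
Schwarz lemma for the Jacobian of Lempert's circular representation, and
the lower bounds from tube domains of large dimension. We also show that
$1.010182\dots$ is exceeded already by convex ellipsoids in
$\mathbb C^2$.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $\Omega$ be a domain in $\mathbb C^n$, $n\geq 2$, and let
$w\in\Omega$. Writing $\lambda$ for the Lebesgue measure and $\Delta$
for the unit disc, we compare the Bergman kernel
  $$K_\Omega(w)=\sup\{|f(w)|^2\colon f\in\mathcal O(\Omega),\
     \|f\|_{L^2(\Omega)}\leq 1\}$$
with the volume of the Kobayashi indicatrix
  $$I_\Omega(w)=\{\varphi'(0)\colon\varphi\in\mathcal O(\Delta,\Omega),
     \ \varphi(0)=w\}.$$
If $K_\Omega(w)>0$, the two are related through the biholomorphic
invariant
  $$F_\Omega(w):=\big(K_\Omega(w)\lambda(I_\Omega(w))\big)^{1/n},$$
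and for convex $\Omega$ it is known that
\begin{equation}\label{old}
  1\leq F_\Omega(w)\leq 4.
\end{equation}
The left inequality is due to B\l ocki \cite{B2} and extends his
solution \cite{B1} of the Suita conjecture \cite{S} to several
variables. It is sharp, and the cases of equality are described in a
recent preprint of Wang \cite{W}. For the boundary behaviour of
$F_\Omega$ see \cite{BBMV}.

The right inequality in \eqref{old} is due to B\l ocki and Zwonek
\cite{BZ1}. They also obtained the constant $16/\pi^2=1.6211\dots$ for
convex domains symmetric about $w$, and 16 for $\mathbb C$-convex
domains. They asked for the best constant in the convex case, and in
particular how close it is to 1. Their exact formula \cite{BZ2} for the
ellipsoids $\{|z_1|^{2m}+|z_2|^2<1\}$ gives values of $F_\Omega$ up to
$1.010182\dots$ As far as we know, none of these four numbers has been
improved since. We begin with the upper bounds:

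\begin{thm}\label{thm1}
Let $\Omega$ be a domain in $\mathbb C^n$ and $w\in\Omega$. The estimate
  $$K_\Omega(w)\leq\frac{C_n}{\lambda(I_\Omega(w))}$$
holds in each of the following cases:

{\rm (i)} $\Omega$ is convex and $C_n=(4/3)^{3n-1}$;

{\rm (ii)} $\Omega$ is convex and symmetric about $w$, and
  $$C_n=\left(\frac{16}{15}\right)^{n-1}
     \left(\frac 8\pi\arctan\frac 12\right)^{2n};$$

{\rm (iii)} $\Omega$ is an increasing union of bounded strongly linearly
convex domains and $C_n=\binom{2n-1}n$.

\noindent In particular, $F_\Omega(w)$ is less than $64/27$, $1.487$ and
$4$, respectively.
\end{thm}

Case (iii) covers every bounded $\mathbb C$-convex domain with $C^2$
boundary by a theorem of Jacquet \cite{J}; according to Edigarian
\cite{E}, $C^{1,\alpha}$ boundary with $\alpha>1/2$ is enough. Whether
it covers all bounded $\mathbb C$-convex domains is an open problem.
The constant 16 was stated in \cite{BZ1} for the Azukawa indicatrix,
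which in case (iii) has the same volume as $I_\Omega(w)$ by Lempert's
theorem.

The argument of \cite{BZ1} places a dilate of the indicatrix inside
$\Omega$. We use a dilate of a Kobayashi ball instead. This ball is the
image of a multiple of the indicatrix under Lempert's circular
representation \cite{L1,L2}, and the main step is to bound the Jacobian
of this non-holomorphic mapping from below. Its deviation from
holomorphy is measured by a matrix which is holomorphic along each
geodesic and has norm less than 1. Such deformation tensors are familiar
from the work of Lempert \cite{L3} and Bland and Duchamp \cite{BD} on
moduli of convex domains, see also \cite{PS}. We derive the properties
we need directly and then apply the Schwarz lemma.

In the opposite direction, $F_\Omega$ can be much further from 1 than
the ellipsoids suggest:

\begin{thm}\label{thm2}
For the symmetric convex domains
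  $$T_n=\{z\in\mathbb C^n\colon|\Re z_1|+\dots+|\Re z_n|<1\}$$
we have
\begin{equation}\label{tube}
  \liminf_{n\to\infty}F_{T_n}(0)\geq\frac 43.
\end{equation}
The convex domain
  $$D_n=\{z\in\mathbb C^n\colon|\Re z_1|+\dots+|\Re z_{n-1}|<\Re z_n\}$$
contains a point $w=(1,\dots,1,t)$ such that
\begin{equation}\label{cone}
  K_{D_n}(w)\lambda(I_{D_n}(w))\geq\frac 1{74n^3}
     \left(\frac{10}{e^2}\right)^{n-1}.
\end{equation}
\end{thm}

Bergman kernels of convex tubes were used by Nazarov \cite{N}, and their
indicatrices by B\l ocki \cite{B2,B3}, in connection with the
Bourgain--Milman inequality. Our test functions come from the classical
Fourier--Laplace representation of these kernels. Our discs are built
from boundary measures, as in Zaj\k ac's description of geodesics in
tubes \cite{Z}. Unboundedness is not essential here: by \eqref{appr}
below, smooth bounded strongly convex domains give the same asymptotic
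lower bounds.

Let $M$ be the supremum of $F_\Omega(w)$ over convex domains of all
dimensions, and $M_s$ the supremum over those symmetric about $w$.
Theorems \ref{thm1} and \ref{thm2} give
  $$1.3533\ldots=\frac{10}{e^2}\leq M\leq\frac{64}{27}=2.3703\dots$$
and
  $$\frac 43\leq M_s\leq\frac{1024}{15\pi^2}
     \left(\arctan\frac 12\right)^2=1.4869\dots$$
Thus $M_s$ is determined to within 12 percent. We have not been able to
find the exact value of either constant.

The value from \cite{BZ2} is not the largest possible in dimension two
either, even among ellipsoids:

\begin{thm}\label{thm3}
Let $\mathcal E_m=\{z\in\mathbb C^2\colon|z_1|^{2m}+|z_2|<1\}$. For all
sufficiently large $m$ we have
  $$F_{\mathcal E_m}((e^{-3/m},0))>1.0138.$$
\end{thm}

For comparison, the proof of Theorem \ref{thm1} will give
$F_\Omega<1.624$ for convex domains in $\mathbb C^2$.

\section{\bf Geodesics in strongly linearly convex domains}

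We write $a\cdot b=\sum a_jb_j$. A bounded domain $\Omega$ with a $C^2$
defining function $\rho$ is {\it strongly linearly convex} if
\begin{equation}\label{slc}
  \sum_{j,k}\rho_{z_j\bar z_k}a_j\bar a_k>
     \Big|\sum_{j,k}\rho_{z_jz_k}a_ja_k\Big|
\end{equation}
on $\partial\Omega$ for all $a\neq 0$ with $\rho_z\cdot a=0$, where
$\rho_z=(\rho_{z_1},\dots,\rho_{z_n})$. Strongly convex domains have
this property.

Assume in addition that $\rho$ is real analytic and $0\in\Omega$. Let
$I$ be the interior of $I_\Omega(0)$. We will use the following results
of Lempert, proved in \cite{L1} for strongly convex domains and in
\cite{L2} for strongly linearly convex ones (see also \cite{L3,KW}).

\vskip 7pt

(a) $I$ is a bounded balanced convex domain with smooth boundary. For
every $X\in\partial I$ there is exactly one
$\varphi_X\in\mathcal O(\Delta,\Omega)$ with $\varphi_X(0)=0$ and
$\varphi_X'(0)=X$. The mapping $(X,\zeta)\mapsto\varphi_X(\zeta)$
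extends smoothly to $\partial I\times\bar\Delta$, and
$\varphi_X(\partial\Delta)\subset\partial\Omega$.

(b) There are dual mappings
$\tilde\varphi_X\in\mathcal O(\Delta,\mathbb C^n)$, also smooth on
$\partial I\times\bar\Delta$, such that
$\tilde\varphi_X\cdot\varphi_X'\equiv 1$ and
\begin{equation}\label{dual}
  \tilde\varphi_X(\zeta)=\zeta\,p_X(\zeta)\,\rho_z(\varphi_X(\zeta)),
     \ \ \ \ |\zeta|=1,
\end{equation}
where $p_X(\zeta)$ is positive and smooth in $(X,\zeta)$.

(c) The {\it circular representation}
  $$\Psi(\zeta X):=\varphi_X(\zeta),\ \ \ \ X\in\partial I,\
     \zeta\in\Delta,$$
is a well defined homeomorphism of $I$ onto $\Omega$, smooth away from
the origin.

\vskip 7pt

Other domains are handled by approximation. Suppose that $\Omega_j$
increase to $\Omega$. If $X\in I_\Omega(w)$ and $0<t<1$, then
$tX\in I_{\Omega_j}(w)$ for large $j$. Therefore
\begin{equation}\label{appr}
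  K_\Omega(w)\leq K_{\Omega_j}(w),\ \ \ \ \ \
  \lambda(I_{\Omega_j}(w))\nearrow\lambda(I_\Omega(w)).
\end{equation}
A convex domain can be exhausted by bounded strongly convex domains with
real analytic boundary, and these can be chosen symmetric if the domain
is. A bounded strongly linearly convex domain can be exhausted by
strongly linearly convex domains with real analytic boundary, see
\cite{KW}. It is thus enough to prove Theorem \ref{thm1} for $w=0$ and
for domains to which (a)--(c) apply.

\section{\bf Proof of Theorem \ref{thm1}}

Let $J$ denote the real Jacobian of $\Psi$. The proof rests on the
following description of $J$ along a geodesic, in which $\|\cdot\|$ is
the operator norm.

\begin{lem}\label{lem}
For every $X\in\partial I$ there are a holomorphic function $g$ and a
holomorphic $(n-1)\times(n-1)$ matrix $\mu$ on $\Delta$ such that
$g(0)=1$, $\mu(0)=0$, $\|\mu\|<1$ and
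\begin{equation}\label{jac}
  J(\zeta X)=|g(\zeta)|^2\det\big(\Id-\mu(\zeta)\overline{\mu(\zeta)}
     \,\big),\ \ \ \ 0<|\zeta|<1.
\end{equation}
If $\Omega=-\Omega$ then $\mu$ is even.
\end{lem}

\begin{proof}
We fix $X$ and omit it from the notation. For $v$ in the real tangent
space of $\partial I$ at $X$, let $u_v$ and $\tilde u_v$ be the
derivatives of $\varphi_X$ and $\tilde\varphi_X$ with respect to $X$ in
the direction $v$. They are $\mathbb R$-linear in $v$, holomorphic in
$\Delta$ and smooth on $\bar\Delta$. Since $u_v(0)=0$ and $u_v'(0)=v$,
  $$U_\zeta v:=u_v(\zeta)/\zeta$$
is holomorphic in $\zeta$ and $U_0v=v$.

For $|\zeta|=1$ we have $\rho(\varphi_X(\zeta))=0$, hence
$\Re(\rho_z(\varphi)\cdot u_v)=0$. By \eqref{dual} the holomorphic
function $\tilde\varphi(\zeta)\cdot U_\zeta v$ is purely imaginary on
$\partial\Delta$. It is therefore constant:
  $$\tilde\varphi(\zeta)\cdot U_\zeta v=\tilde\varphi(0)\cdot v
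     \in i\mathbb R.$$
Let $H$ be the complex tangent space of $\partial I$ at $X$. For
$v\in H$ this holds for both $v$ and $iv$, so the constant is zero. Thus
$U_\zeta$ maps $H$ into the complex hyperplane
  $$E_\zeta:=\{a\in\mathbb C^n\colon\tilde\varphi(\zeta)\cdot a=0\}.$$
By (b) we have $\mathbb C^n=\mathbb C\varphi'(\zeta)\oplus E_\zeta$, and
$E_0=H$.

For $v,v'\in H$ consider the holomorphic function of $\zeta$
  $$Q_\zeta(v,v'):=\tilde u_v(\zeta)\cdot U_\zeta v'.$$
To find its boundary values we differentiate \eqref{dual} in the
direction $v$. The derivative of $p$ does not contribute, because
$\rho_z(\varphi)\cdot u_{v'}=0$, and we get
\begin{equation}\label{bdry}
  Q_\zeta(v,v')=p\sum_{j,k}\Big(\rho_{z_jz_k}(\varphi)\,u_{v'}^ju_v^k
    +\rho_{z_j\bar z_k}(\varphi)\,u_{v'}^j\overline{u_v^k}\Big),
    \ \ \ \ |\zeta|=1.
\end{equation}
The first form on the right is symmetric and the second is Hermitian.
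Hence $Q_\zeta(v,v')-Q_\zeta(v',v)$ is purely imaginary on
$\partial\Delta$, and so
\begin{equation}\label{omega}
  Q_\zeta(v,v')-Q_\zeta(v',v)=2i\,\omega(v,v'),\ \ \ \ \zeta\in\Delta,
\end{equation}
where $\omega$ is a real alternating form on $H$ independent of $\zeta$.

By \eqref{slc} and \eqref{bdry} the harmonic function
$\Re Q_\zeta(v,v)$ is nonnegative on $\partial\Delta$, and positive at
those boundary points where $u_v\neq 0$. For $v\neq 0$ such points
exist, so it is positive throughout $\Delta$. For $a,b\in H$ we have by
\eqref{omega}
  $$(\tilde u_a-i\tilde u_b)\cdot(U_\zeta a+iU_\zeta b)
     =Q_\zeta(a,a)+Q_\zeta(b,b)-2\omega(a,b).$$
Taking real parts we see that for $\zeta\in\Delta$ and
$(a,b)\neq(0,0)$
\begin{equation}\label{pos}
  U_\zeta a+iU_\zeta b=0\ \ \Longrightarrow\ \ \omega(a,b)>0.
\end{equation}

The form $Q_0(v,v')=\tilde u_v(0)\cdot v'$ is $\mathbb C$-linear in
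$v'$. By \eqref{omega}, $\omega$ has no component of type $(0,2)$, and
since it is real, it is of type $(1,1)$. Applying \eqref{pos} with
$\zeta=0$ and $b=ia$ we conclude that $|a|_\omega^2:=\omega(a,ia)$
defines a Hermitian norm on $H$. We identify $H$ with $\mathbb C^{n-1}$
by means of a basis orthonormal for this norm and write
  $$U_\zeta v=A(\zeta)v+B(\zeta)\bar v.$$
Here $A$ and $B$ are holomorphic $n\times(n-1)$ matrices with columns in
$E_\zeta$, and $B(0)=0$. For $x,y\in H$ put $a=x+y$ and $b=i(y-x)$. Then
  $$U_\zeta a+iU_\zeta b=2\big(A(\zeta)x+B(\zeta)\bar y\big),\ \ \ \ \
     \omega(a,b)=|y|_\omega^2-|x|_\omega^2,$$
so that for $(x,y)\neq(0,0)$ the implication \eqref{pos} reads
\begin{equation}\label{contr}
  A(\zeta)x+B(\zeta)\bar y=0\ \ \Longrightarrow\ \
     |x|_\omega<|y|_\omega.
\end{equation}
Taking $y=0$ shows that $A(\zeta)$ is injective, hence an isomorphism
onto $E_\zeta$. Therefore $B=A\mu$ for a unique matrix $\mu$, which is
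holomorphic and vanishes at $0$. Taking $x=-\mu(\zeta)\bar y$ in
\eqref{contr} gives $\|\mu(\zeta)\|<1$.

Now let $0<|\zeta|<1$. The $\mathbb R$-linear mapping
$Y\mapsto\zeta^{-1}d\Psi_{\zeta X}(\zeta Y)$ has determinant
$J(\zeta X)$. By the definition of $\Psi$ it is given by
  $$sX+v\longmapsto s\varphi'(\zeta)+U_\zeta v
     =s\varphi'(\zeta)+A(\zeta)\big(v+\mu(\zeta)\bar v\big),
     \ \ \ \ s\in\mathbb C,\ v\in H.$$
Let $g(\zeta)$ be the complex determinant of
$sX+v\mapsto s\varphi'(\zeta)+A(\zeta)v$. This endomorphism of
$\mathbb C^n$ is holomorphic in $\zeta$ and is the identity for
$\zeta=0$. As the real determinant of $v\mapsto v+\mu\bar v$ equals
$\det(\Id-\mu\bar\mu)$, we obtain \eqref{jac}.

Finally, if $\Omega=-\Omega$ then $\varphi_Y(\zeta)=-\varphi_Y(-\zeta)$
for every $Y\in\partial I$, by the uniqueness in (a). Hence $U_\zeta$ is
even in $\zeta$, and so are $A$, $B$ and $\mu$.
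\end{proof}

Put $k=2$ in case (ii) and $k=1$ in the other two cases. The Schwarz
lemma gives $\|\mu(\zeta)\|\leq|\zeta|^k$. All eigenvalues of
$\mu\bar\mu$ thus have modulus at most $|\zeta|^{2k}$, and by
\eqref{jac}
\begin{equation}\label{jlow}
  |J(\zeta X)|\geq|g(\zeta)|^2(1-|\zeta|^{2k})^{n-1}.
\end{equation}

For $0<r\leq 1$ let $\Omega_r:=\Psi(rI)$; for $r<1$ this is a Kobayashi
ball centered at the origin. Let $f\in\mathcal O(\Omega_r)$ and
$\Theta:=|f\circ\Psi|^2|J|$. By \eqref{jlow} and the subharmonicity of
$|g\,(f\circ\varphi_X)|^2$ we have, for $X\in\partial I$ and $0<t<r$,
  $$\frac 1{2\pi}\int_0^{2\pi}\Theta(te^{is}X)\,ds
     \geq|f(0)|^2(1-t^{2k})^{n-1}.$$
The measure $\sigma(E):=\lambda([0,1]E)$ on $\partial I$ is invariant
under multiplication by $e^{is}$ and has total mass $\lambda(I)$.
Since $\Psi$ is injective, it follows that
  $$\begin{aligned}
   \int_{\Omega_r}|f|^2d\lambda
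     &=\int_0^r2nt^{2n-1}\int_{\partial I}\Theta(tX)\,d\sigma(X)\,dt\\
     &\geq|f(0)|^2\lambda(I)\,P_k(r),
    \end{aligned}$$
where
  $$P_k(r):=\int_0^r2nt^{2n-1}(1-t^{2k})^{n-1}dt.$$
In other words,
\begin{equation}\label{ball}
  K_{\Omega_r}(0)\lambda(I)\leq\frac 1{P_k(r)}.
\end{equation}
As $\Omega_1=\Omega$ and $P_1(1)=n!\,(n-1)!/(2n-1)!$, this proves (iii).

For convex $\Omega$ it is better to take $r<1$ and dilate. Such $\Omega$
is the intersection of the half-spaces $\{\Re\ell<1\}$ containing it,
where $\ell$ is $\mathbb C$-linear. For each of them
$h=\Re\ell\circ\varphi_X$ is harmonic in $\Delta$, with $h(0)=0$ and
$h<1$. In case (ii) we even have $|h|<1$. The Harnack inequality for
$1-h$ in case (i), and the Schwarz lemma for harmonic functions in case
(ii), give $h(\zeta)\leq\theta_k(|\zeta|)$, where
  $$\theta_1(r)=\frac{2r}{1+r},\ \ \ \ \ \
     \theta_2(r)=\frac 4\pi\arctan r.$$
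Hence $\Omega_r\subset\theta_k(r)\Omega$, and so
$K_\Omega(0)\leq\theta_k(r)^{2n}K_{\Omega_r}(0)$. Together with
\eqref{ball} this yields, for $0<r<1$,
\begin{equation}\label{all}
  K_\Omega(0)\lambda(I)\leq\frac{\theta_k(r)^{2n}}{P_k(r)}
    \leq\left(\frac{\theta_k(r)}r\right)^{2n}\frac 1{(1-r^{2k})^{n-1}}.
\end{equation}
The choice $r=1/2$ gives (i) and (ii). \qed

\vskip 7pt

In low dimensions the first inequality in \eqref{all} is noticeably
stronger than the second. For $n=2$, $k=1$ and $r=5/6$ it gives
  $$F_\Omega^2\leq\frac{54}{29}\left(\frac{12}{11}\right)^4<1.624^2.$$

\section{\bf Proof of Theorem \ref{thm2}}

We need lower bounds for both the kernel and the volume, so it suffices
to exhibit holomorphic functions and analytic discs. For $b\in\mathbb R$
and $z\in\mathbb C$ let
  $$g_b(z):=\int_{-1}^1(1-\xi^2)e^{\xi(z+b)/2}d\xi,\ \ \ \ \ \
     c_b:=g_b(b),$$
so that $c_0=4/3$ and $c_1=4/e$. By the Plancherel theorem
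  $$\int_{\mathbb R}|g_b(x+iy)|^2dy
     =4\pi\int_{-1}^1(1-\xi^2)^2e^{\xi(x+b)}d\xi.$$
Since $\int_{\mathbb R}e^{\xi x-|x|}dx=2/(1-\xi^2)$ for $|\xi|<1$, we
get
\begin{equation}\label{norm}
  \int_{\mathbb C}|g_b(z)|^2e^{-|\Re z|}d\lambda(z)=8\pi c_b.
\end{equation}

\vskip 10pt

\noindent{\bf The case of $T_n$}

\vskip 7pt

Take $f(z)=\prod_jg_0(2nz_j)$. On $T_n$ we have
$1\leq\exp(2n-2n\sum_j|\Re z_j|)$, so by \eqref{norm}
  $$\int_{T_n}|f|^2d\lambda\leq e^{2n}
     \left(\frac{8\pi c_0}{(2n)^2}\right)^n.$$
As $f(0)=c_0^n$, it follows that
\begin{equation}\label{kt}
  K_{T_n}(0)^{1/n}\geq\frac 1{6\pi}\left(\frac{2n}e\right)^2.
\end{equation}

To estimate the indicatrix we fix an integer $m\geq 2$ and put
  $$\eta=e^{i\pi/m},\ \ \ \ \ \ \gamma=\frac 4\pi\sin\frac\pi{2m}.$$
For $l=0,\dots,m-1$ let $\chi_l$ be the function on $\partial\Delta$
equal to $1$ on the arc of length $\pi/m$ centered at $\eta^{-l}$, to
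$-1$ on the opposite arc, and to $0$ elsewhere. The functions
  $$f_l(\zeta):=\frac 1{2\pi}\int_0^{2\pi}
     \frac{e^{is}+\zeta}{e^{is}-\zeta}\,\chi_l(e^{is})\,ds$$
satisfy $f_l(0)=0$ and $f_l'(0)=\gamma\eta^l$. The arcs do not overlap,
so $\sum_l|\Re f_l|\leq 1$. If $x^0,\dots,x^{m-1}$ belong to
$T_n\cap\mathbb R^n$, then $\sum_lf_lx^l$ maps $\Delta$ into $T_n$, and
therefore
\begin{equation}\label{sum}
  \gamma\sum_{l=0}^{m-1}\eta^lx^l\in I_{T_n}(0).
\end{equation}

Choose nonnegative integers $k_0,\dots,k_{m-1}$ with sum $n$ and
$|k_l-n/m|\leq 1$. Assign to every $j\in\{1,\dots,n\}$ a sign
$\varepsilon_j$ and an index $l(j)$, using each index $l$ exactly $k_l$
times. This can be done in $2^nn!/\prod_lk_l!$ ways. For each assignment
consider the vectors $X$ with
  $$X_j=\varepsilon_j\gamma\big(a_j\eta^{l(j)}+b_j\eta^{l(j)+1}\big),
     \ \ \ \ a_j,b_j>0.$$
The pair $(\varepsilon_j,l(j))$ specifies one of $2m$ disjoint sectors
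for $X_j$, so different assignments give disjoint sets. By \eqref{sum}
and since $\eta^m=-1$, we have $X\in I_{T_n}(0)$ whenever
  $$\sum_{j\colon l(j)=l}a_j+\sum_{j\colon l(j)=l-1}b_j<1
     \ \ \ \ \text{for all }l,$$
with indices taken modulo $m$. These inequalities define a product of
standard simplices of dimensions $k_l+k_{l-1}$. The mapping
$(a_j,b_j)\mapsto X_j$ has Jacobian $\gamma^2\sin(\pi/m)$, and so
  $$\lambda(I_{T_n}(0))\geq\Big(2\gamma^2\sin\frac\pi m\Big)^n
     \frac{n!}{\prod_lk_l!}\,\frac 1{\prod_l(k_l+k_{l-1})!}.$$
By the Stirling formula the $n$-th roots of the last two factors are
asymptotic to $m$ and $(em/2n)^2$, respectively. Hence
  $$\liminf_{n\to\infty}\left(\frac{2n}e\right)^2
     \lambda(I_{T_n}(0))^{1/n}\geq 2m^3\gamma^2\sin\frac\pi m.$$
The right-hand side tends to $8\pi$ as $m\to\infty$, and with
\eqref{kt} this gives \eqref{tube}.

\vskip 10pt

\noindent{\bf The case of $D_n$}

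\vskip 7pt

Write $N=n-1$ and $w_t=(1,\dots,1,t)$ for $t>N$. Take
  $$f(z)=\frac{e^{-z_n/2}}{1+z_n}\prod_{j=1}^Ng_1(z_j).$$
For $a\geq 0$ the integral of $|e^{-z_n/2}/(1+z_n)|^2$ over
$\{\Re z_n>a\}$ is at most $\pi e^{-a}$. Thus
$\int_{D_n}|f|^2d\lambda\leq\pi(8\pi c_1)^N$ by \eqref{norm}, and
\begin{equation}\label{kd}
  K_{D_n}(w_t)\geq\frac{e^{-t}}{\pi(1+t)^2}\,\frac 1{(2\pi e)^N}.
\end{equation}

For $X\in\mathbb C^N$ write $X_j=2s_j\eta_j$ with $s_j\geq 0$,
$|\eta_j|=1$, and set
  $$\psi(X):=\sum_{j=1}^N\max\{1,s_j\}.$$
Assume that $\psi(X)<t$. With $h(\zeta)=(1+\zeta)/(1-\zeta)$ and
$c\in\Delta$ define
  $$\begin{aligned}
   \varphi_j(\zeta)&=\frac{1+s_j}2h(\eta_j\zeta)
        +\frac{1-s_j}2h(-\eta_j\zeta),\ \ \ \ j=1,\dots,N,\\
   \varphi_n(\zeta)&=\sum_{j=1}^N\left(\frac{1+s_j}2h(\eta_j\zeta)
        +\frac{|1-s_j|}2h(-\eta_j\zeta)\right)+(t-\psi(X))h(c\zeta).
    \end{aligned}$$
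Since $\Re h>0$, the disc $\varphi$ lies in $D_n$. It satisfies
$\varphi(0)=w_t$ and $\varphi_j'(0)=X_j$ for $j\leq N$. As $c$ varies,
$\varphi_n'(0)$ fills a disc of radius $2(t-\psi(X))$. Therefore
\begin{equation}\label{id}
  \lambda(I_{D_n}(w_t))\geq V(t):=4\pi\int_{\{\psi<t\}}(t-\psi)^2
     d\lambda.
\end{equation}

It remains to choose $t$. In polar coordinates one finds
  $$\int_{\mathbb C^N}e^{-\psi}d\lambda=\left(\frac{20\pi}e\right)^N,
    \ \ \ \ \ \
    \int_{\mathbb C^N}\psi e^{-\psi}d\lambda
       =\frac{11N}5\left(\frac{20\pi}e\right)^N.$$
By the Fubini theorem the measure $e^{-t}V(t)\,dt$ on $(N,\infty)$ has
total mass $8\pi(20\pi/e)^N$ and barycenter $3+11N/5\leq 3n$. At least
half of its mass is therefore carried by $(N,6n]$, and at some point $t$
of this interval
  $$e^{-t}V(t)\geq\frac{2\pi}{3n}\left(\frac{20\pi}e\right)^N.$$
There $1+t\leq 7n$, so \eqref{kd} and \eqref{id} imply \eqref{cone}.
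\qed

\vskip 7pt

At the points $(b,\dots,b,t)$, $b>0$, the same argument replaces
$10/e^2$ with
  $$\frac 2{b^3}\,e^{-b}(b^2+2b+2)(b\cosh b-\sinh b).$$
For $b=0.9$ this is $1.3537\dots$, so $M$ is in fact strictly greater
than $10/e^2$.

\section{\bf Proof of Theorem \ref{thm3}}

Let $L>0$, $q=e^{-L}$ and $b=q^{1/(2m)}$. We use discs obtained by
letting $m\to\infty$ in the two families of geodesics through $(b,0)$
which appear in \cite{BZ1,BZ2}. For $0<t\leq L$, $0\leq r\leq 1$ and
$|c|\leq 1$ put $s=e^{-t}$ and
  $$\begin{aligned}
   \varphi_1(\zeta)&=\exp\left[\frac 1m\left(-\frac t2
       +\log\frac{1+r\zeta}{1+sr\zeta}
       -\frac{L-t}2\cdot\frac{1-\zeta}{1+\zeta}\right)\right],\\
   \varphi_2(\zeta)&=c\,\zeta\,\frac{(1-s)(1-sr^2)}{(1+sr\zeta)^2}.
    \end{aligned}$$
Then $\varphi$ maps $\Delta$ into $\mathcal E_m$, because
  $$1-|\varphi_1|^{2m}\geq 1-s\left|\frac{1+r\zeta}{1+sr\zeta}\right|^2
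     =\frac{(1-s)(1-sr^2|\zeta|^2)}{|1+sr\zeta|^2}>|\varphi_2|.$$
Moreover $\varphi(0)=(b,0)$ and
  $$\varphi'(0)=\left(\frac bm\big((1-s)r+L-t\big),\
     c(1-s)(1-sr^2)\right).$$
First let $r$ increase from 0 to 1 with $t=L$, and then let $t$ decrease
from $L$ to 0 with $r=1$. Along this path $\varphi_1'(0)$ increases
strictly from 0. Since the indicatrix is balanced and $c$ is arbitrary,
integration in polar coordinates gives
\begin{equation}\label{ie}
  \lambda(I_{\mathcal E_m}((b,0)))\geq\frac{\pi^2b^2}{m^2}\,W(L),
\end{equation}
where
  $$\begin{aligned}
   W(L)&=(1-q)^4\int_0^1(1-qx)^2dx
      +2\int_0^L(L-t+1-e^{-t})(1-e^{-t})^5dt\\
     &=L^2-\frac{77}{30}L+\frac{4999}{1800}-3q+\frac{q^2}3
        -\frac{2q^3}9+\frac{q^4}8-\frac{q^5}{75}.
    \end{aligned}$$

The monomials form an orthogonal basis of the Bergman space of
$\mathcal E_m$. With $x_j=(j+1)/m$ we have
  $$\int_{\mathcal E_m}|z_1|^{2j}d\lambda
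     =\pi^2\int_0^1x^j(1-x^m)^2dx
     =\frac{2\pi^2}{m\,x_j(x_j+1)(x_j+2)},$$
and hence
  $$\frac{\pi^2b^2}{m^2}K_{\mathcal E_m}((b,0))
     =\frac 1{2m}\sum_{j=0}^\infty x_j(x_j+1)(x_j+2)e^{-Lx_j}.$$
As $m\to\infty$ these Riemann sums converge to
  $$\frac 12\int_0^\infty x(x+1)(x+2)e^{-Lx}dx=\frac{L^2+3L+3}{L^4}.$$
Now take $L=6$, so that $b=e^{-3/m}$. Then $q<0.0025$ and
$W(6)>23.369$, and by \eqref{ie}
  $$\liminf_{m\to\infty}F_{\mathcal E_m}((b,0))^2
     \geq\frac{57}{1296}\,W(6)>1.0138^2.$$
This proves Theorem \ref{thm3}. \qed

\end{document}
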